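\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\hk}{\hookrightarrow}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\Fl}{\EuScript{F}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[$\bG_a^M$ degenerations in all Lie types]
{$\bG_a^M$ degenerations in all Lie types: positive characteristic and beyond}
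\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Feigin showed that the flag varieties of type $A$ degenerate flatly to
equivariant compactifications of a vector group. We prove that in positive
characteristic the flag varieties of every Lie type have reduced irreducible
degenerations of this kind. In fact so does every projective variety over $\Fp$,
with any polarization. For varieties of positive geometric genus such a
degeneration is impossible in characteristic zero, and in characteristic $p$
the special fiber must be non-normal and of degree divisible by $p$.
We also find a class of polytopes for which the construction works over any
algebraically closed field and has a normal special fiber. This gives normal
$\bG_a^M$ degenerations of all complex orthogonal flag varieties.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a simple algebraic group and let $\Fl_\la\subset\bP(V_\la)$ be the
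flag variety attached to a dominant weight $\la$. Using the PBW filtration,
Feigin \cite{Fe} attached to $\Fl_\la$ a variety on which a vector group
$\bG_a^M$ acts with an open orbit. Such varieties are the additive counterpart
of toric varieties \cite{HT}. He proved that for $G=SL_n$ the result is a flat
degeneration of $\Fl_\la$, and asked what happens for other groups.

Flatness was later established in types $C$ and $G_2$ and for certain special
weights, see \cite{FFiL}, \cite{FFL}. Related toric degenerations in type $B$
were constructed in \cite{MM}. These proofs rest on combinatorics particular to
each root system. Toric degenerations, on the other hand, exist in all types
\cite{C}. The basic existence question is therefore whether every flag variety
degenerates to a $\bG_a^M$ variety.

In this paper we answer this question in positive characteristic. The answer is
yes, and it does not depend on the group action at all:

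\medskip
\emph{Every $n$-dimensional projective variety over $\Fp$ degenerates flatly to
a reduced irreducible variety on which $\bG_a^n$ acts with a free open orbit.}
\medskip

\noindent
This applies equally to flag varieties of type $E_8$, to Schubert varieties, to
abelian varieties and to varieties of general type. Its analogue over $\bC$ is
false. We show by a trace argument that a variety $X$ with $H^n(X,\cO_X)\ne0$
can have such a degeneration only in characteristic $p$, and only with a
non-normal special fiber whose degree is divisible by $p$.

The construction has two steps. We first degenerate to a toric variety. We then
expand the sections on this toric variety at the unit of the torus and keep
the lowest terms. The resulting algebra is always stable under translations, but
it need not be finitely generated, already for surfaces \cite{AHKSW}. We prove
finite generation in two situations. In characteristic $p$ it comes from the
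Frobenius map. In any characteristic it holds for a class of polytopes, which
we call monotone, and in that case the special fiber is normal. Gelfand--Tsetlin
polytopes of orthogonal groups are monotone, so we obtain normal $\bG_a^M$
degenerations of the complex flag varieties of types $B$ and $D$.

Several ingredients are borrowed. The first step uses Anderson's degenerations
\cite{An} and flags of hyperplane sections, as in \cite{AKL}, \cite{KM}; we
claim no originality for it. The use of Frobenius to get finite generation is in
the spirit of Cowsik and Nori \cite{CN}. Lemma \ref{shift} is a form of the
$p$-adic criterion for order sequences \cite{SV}. The map in Proposition
\ref{transfer} extends the transfer map of Stanley \cite{St} and of Ardila, Bliem
and Salazar \cite{ABS}. For hypersurfaces in characteristic zero our obstruction
reduces to the degree bound of Arzhantsev and Sharoyko \cite{AS}.

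We should say what is not proved. We do not settle the existence question for
the complex flag varieties of types $F_4$, $E_6$, $E_7$ and $E_8$. Our
degenerations are not defined by the PBW filtration, and we do not claim that
they carry an action of the Borel subgroup. The general theorem treats one
polarization at a time and requires passing to a multiple of it.

The plan of the paper is the following.\\
Section $1$ fixes notation and recalls the orthogonal Gelfand--Tsetlin patterns.\\
Section $2$ defines the abelian degeneration of a toric variety.\\
Section $3$ contains the main statements and examples.\\
Section $4$ proves the results on semigroups, and Section $5$ deduces the
geometric theorems.

\section{The classical case}
\subsection{Notations}
The base field $k$ is algebraically closed. Varieties are reduced and irreducible,
but not necessarily normal. We write $\bN=\bZ_{\ge0}$ and denote by
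$e_1,\dots,e_n$ the standard basis of $\bZ^n$. We order $\bZ^n$
lexicographically, comparing the first coordinates first. For a nonzero series
$f\in k[[y_1,\dots,y_n]]$ let $\nu(f)$ be the smallest exponent of a monomial of
$f$. Then $\nu(fg)=\nu(f)+\nu(g)$, and the number of values of $\nu$ on a
finite-dimensional space of series equals its dimension.

A graded semigroup is a subsemigroup $S\subset\bN\times\bZ^n$ such that the sets
$S_m=\{a:(m,a)\in S\}$ are finite and $S_0=\{0\}$. Its algebra is
\[
k[S]=\bigoplus_{m\ge0}k[S]_m,\qquad k[S]_m=\mathrm{span}\{z^a:\ a\in S_m\}.
\]
A rational polytope $P\subset\bR^n$ defines a finitely generated graded
semigroup $S(P)$ by $S(P)_m=mP\cap\bZ^n$. Its algebra is normal and is denoted by
$k[P]$. A polytope $Q\subset\bR^n_{\ge0}$ is \emph{down-closed} if $t\in Q$ and
$0\le s_i\le t_i$ for all $i$ imply $s\in Q$.

\begin{dfn}
Let $R$ and $R'$ be finitely generated graded domains with $R_0=R'_0=k$. We say
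that $R$ \emph{degenerates} to $R'$, and write $R\dg R'$, if the following holds
for all sufficiently divisible $m$. The spaces $R_m$ and $R'_m$ have the same
dimension, and the Hilbert point of $\Proj R'$, embedded by $R'_m$, lies in the
closure of the $GL$-orbit of the Hilbert point of $\Proj R$, embedded by $R_m$.
\end{dfn}

This relation is transitive and is preserved by extension of the base field.
Choosing a curve in the orbit closure, we get a flat projective family over a
smooth pointed curve. Its special fiber is $\Proj R'$, and all other fibers are
projectively equivalent to $\Proj R$. A degeneration of a polarized variety
$(X,L)$ is a degeneration of the ring $\bigoplus_mH^0(X,L^{rm})$ for some $r>0$.

The next lemma is standard, see \cite{An}.

\begin{lem}\label{val}
Let $R$ be a finitely generated graded domain with $R_0=k$. Suppose that the
spaces $R_m$ are embedded into $k[[y_1,\dots,y_n]]$ compatibly with
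multiplication. Put $S_m=\nu(R_m\setminus0)$. If $S$ is finitely generated, then
$R\dg k[S]$.
\end{lem}
\begin{proof}
For sufficiently divisible $m$ the set $S_{jm}$ is the $j$-fold sum of $S_m$ for
every $j$. Choose $f_a\in R_m$ with lowest term $y^a$, for $a\in S_m$. The products
of $j$ of these elements take all values in $S_{jm}$, so they span $R_{jm}$. Let
$I$ and $I_0$ be the ideals of homogeneous relations among the $f_a$ and among the
$y^a$, in variables $Z_a$. Give $Z_a$ the weight $a$. The lowest weight part of a
homogeneous element of $I$ lies in $I_0$. The two ideals have the same Hilbert
function, so $I_0$ is the initial ideal of $I$. It is obtained from $I$ by $n$
successive limits under one-parameter subgroups, one for each coordinate of
the weight.
\end{proof}

\begin{lem}\label{rays}
Let $S\subset S(P)$ be a graded subsemigroup. Suppose that for each vertex $v$ of
$P$ there is $m>0$ with $mv\in S_m$. Then $S$ is finitely generated.
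\end{lem}
\begin{proof}
The algebra $k[P]$ is a finite module over the subalgebra generated by the
elements $(m,mv)$. Hence so is its submodule $k[S]$.
\end{proof}

\subsection{Orthogonal groups: Gelfand--Tsetlin patterns}\label{GT}
Here $k=\bC$. Let $\la=(\la_1,\dots,\la_{\lfloor N/2\rfloor})$ be a dominant weight
of $SO_N$. Spin weights are covered by doubling. A pattern is an array
$x_{r,i}$, where $2\le r\le N$ and $1\le i\le\lfloor r/2\rfloor$, with
$x_{N,i}=\la_i$ and
\begin{gather}
x_{r+1,i}\ \ge\ x_{r,i}\ \ge\ x_{r+1,i+1},\label{gt1}\\
x_{2l+1,l}+x_{2l,l}\ge0,\qquad x_{2l-1,l-1}+x_{2l,l}\ge0.\label{gt2}
\end{gather}
Each inequality is imposed whenever both of its entries exist. The entries with
$r<N$ range over a polytope $P_\la$. The branching rule \cite{GT} says that the
restriction of an irreducible $SO_r$-module to $SO_{r-1}$ is multiplicity free,
and that the highest weights which occur are the integer rows allowed by
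\eqref{gt1} and \eqref{gt2}. The following consequence is well known.

\begin{lem}\label{gtdeg}
The algebra $\bigoplus_mV_{m\la}$, with the Cartan product, degenerates
to $\bC[P_\la]$.
\end{lem}
\begin{proof}
We use Popov's contraction \cite{P}. Let a connected reductive group $H$, with
maximal unipotent subgroup $U$, act on a finitely generated graded domain $A$.
Then $A$ degenerates to $\bigoplus_\mu A^U_\mu\otimes V_\mu$, with the Cartan
product on the second factors.

Let $A_r$ be the direct sum of the irreducible $SO_r$-modules with highest weight
$(x_{r,i})_i$, taken over all $m$ and all integer arrays with rows $N,\dots,r$ and
top row $m\la$ that satisfy \eqref{gt1} and \eqref{gt2}. We multiply by adding
arrays and taking Cartan products. Take $A=A_r$ and $H=SO_{r-1}$. By the branching
rule the domain $A_r^U$ is graded by the arrays with one more row, and its
components are one-dimensional. So it is the semigroup algebra of these arrays,
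and $A_r\dg A_{r-1}$. Finally $A_N=\bigoplus_mV_{m\la}$ and $A_2=\bC[P_\la]$.
\end{proof}

The algebra in the lemma is the coordinate ring of $\Fl_{\la^*}$, where
$V_{\la^*}=V_\la^*$.

\section{Abelian degenerations}
\begin{dfn}
A \emph{$\bG_a^n$ variety} is an $n$-dimensional projective variety
$Y\subset\bP(W)$, where $W$ is a $\bG_a^n$-module, such that $Y$ is stable under
$\bG_a^n$ and has an open orbit on which the group acts freely.
\end{dfn}

As in \cite{Fe}, the action is thus required to be linear. Let $S$ be a graded
semigroup. We expand the Laurent polynomials in $k[S]_m$ at the unit of the torus
by substituting $z_i=1+y_i$.

\begin{dfn}
The \emph{abelian degeneration} of $S$ is the graded semigroup
$S^a\subset\bN\times\bN^n$ given by $S^a_m=\nu(k[S]_m\setminus0)$.
\end{dfn}

We have $\#S^a_m=\#S_m$. We write the monomials of $k[S^a]$ in the variables $y$.

\begin{lem}\label{shift}
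Each space $k[S^a]_m\subset k[y_1,\dots,y_n]$ is stable under translations.
\end{lem}
\begin{proof}
For $s\in\bN^n$ put $\binom ts=\prod_i\binom{t_i}{s_i}$. Since
$(y+c)^t=\sum_s\binom tsc^sy^{t-s}$, we must show that $t-s\in S^a_m$ whenever
$t\in S^a_m$ and $\binom ts\ne0$ in $k$.

Let $\partial^{(s)}$ be the divided derivative, so that
$\partial^{(s)}y^t=\binom tsy^{t-s}$ and $\partial^{(s)}z^a=\binom asz^{a-s}$. The
operator $z^s\partial^{(s)}$ is diagonal in the basis $z^a$, and hence preserves
$k[S]_m$. Take $f\in k[S]_m$ with $\nu(f)=t$. The series $z^s$ has constant term
$1$, so $\nu(z^s\partial^{(s)}f)=t-s$.
\end{proof}

\begin{prop}\label{crit}
Suppose that $S$ and $S^a$ are finitely generated, and that
$0,e_1,\dots,e_n\in S^a_m$ for some $m$. Then $k[S]\dg k[S^a]$, and $\Proj k[S^a]$
is a $\bG_a^n$ variety.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{val}. By Lemma \ref{shift} translations
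act on $k[S^a]$ by graded automorphisms. The chart where the element $(m,0)$ does
not vanish is $\operatorname{Spec}k[y_1,\dots,y_n]$. It is a free open orbit.
\end{proof}

The only real issue is therefore the finite generation of $S^a$.

\section{Existence, obstructions and normality: the degenerate case}
We now state the results. They are proved in Sections \ref{semi} and \ref{geom}.

\subsection{Positive characteristic}
\begin{thm}\label{main}
Let $X$ be a projective variety of dimension $n\ge1$ over $\Fp$ and let $L$ be an
ample line bundle on $X$. Then $(X,L)$ degenerates to a $\bG_a^n$ variety $X^a$.
One can choose $X^a$ to be a toric variety whose normalization is a weighted
projective space $\bP(1,1,d,\dots,d)$.
\end{thm}

Flag varieties, Schubert varieties and projective toric varieties are defined
over $\Fp$. So the theorem applies to them over every algebraically closed field
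of characteristic $p$. By transitivity it also applies to every variety over such
a field that has a toric degeneration.

For flag varieties we can restate it in terms of modules, as in \cite{Fe}. Here
$V_\mu$ denotes the Weyl module with highest weight $\mu$.

\begin{cor}\label{flag}
Let $G$ be a semisimple group of any type in characteristic $p$, let $\la\ne0$ be
a dominant weight, and put $M=\dim\Fl_\la$. There exist a positive multiple $\mu$
of $\la$ and cyclic $\bG_a^M$-modules $V^a_{j\mu}$, $j\ge1$, with generators
$v_j$, such that:
\begin{itemize}
\item $\dim V^a_{j\mu}=\dim V_{j\mu}$;
\item $v_{i+j}\mapsto v_i\otimes v_j$ defines an embedding
$V^a_{(i+j)\mu}\hk V^a_{i\mu}\otimes V^a_{j\mu}$;
\item the variety $\overline{\bG_a^M[v_1]}\subset\bP(V^a_\mu)$ is a flat
degeneration of $\Fl_\mu$, and its coordinate ring is
$k\oplus\bigoplus_{j\ge1}(V^a_{j\mu})^*$.
\end{itemize}
\end{cor}

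\begin{example}\label{cubic}
Let $X$ be a smooth plane cubic. Taking orders of vanishing at a flex, we obtain
the semigroup $S_m=\{0,\dots,3m\}\setminus\{3m-1\}$ of the cuspidal cubic.
A polynomial $\sum_{i\le3m}c_iy^i$ lies in $k[S]_m$ if and only if
$c_{3m-1}=3m\,c_{3m}$. Hence for $m\ge1$
\[
S^a_m=\begin{cases}
\{0,\dots,3m-1\}, & \text{if }3m\ne0\text{ in }k,\\
\{0,\dots,3m-2,3m\}, & \text{if }3m=0\text{ in }k.
\end{cases}
\]
So $S^a$ is finitely generated exactly when the characteristic is positive.
\end{example}

\subsection{The obstruction}
What happens in Example \ref{cubic} cannot be avoided by a better construction.

\begin{thm}\label{obs}
Let $X$ be a projective variety of dimension $n\ge1$ with $H^n(X,\cO_X)\ne0$.
Suppose that $X$ degenerates to a $\bG_a^n$ variety $Y\subset\bP(W)$. Then $k$ has
characteristic $p>0$, the degree of $Y$ is divisible by $p$, and $Y$ is not normal.
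\end{thm}

For instance, the only complex projective curve that degenerates to a $\bG_a$
variety is $\bP^1$, while over $\Fp$ every projective curve does.

\subsection{Normal degenerations}
Call an affine function $\ell$ on $\bR^n$ \emph{monotone} if its constant term is
an integer and its other coefficients are nonnegative integers.

\begin{dfn}
A nonempty polytope $P\subset\bR^n$ is \emph{monotone} if it is defined by finitely
many inequalities of the form $x_i\le\ell(x)$ or $0\le\ell(x)$, with $\ell$ monotone.
\end{dfn}

Examples are the marked order polytopes and, more generally, all polytopes given
by integer bounds on the $x_i$ and on the differences $x_i-x_j$. The polytopes
$P_\la$ of Section \ref{GT} are monotone as well.

\begin{thm}\label{mono}
Let $k$ have any characteristic and let $P$ be a monotone polytope. Then
$S(P)^a=S(Q)$ for a down-closed rational polytope $Q$, which does not depend on $k$.
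In particular $\Proj k[P]$ degenerates to the normal $\bG_a^{\dim P}$ variety
$\Proj k[Q]$.
\end{thm}

\begin{cor}\label{orth}
Every complex flag variety of type $B$ or $D$, with any polarization, degenerates
to a normal toric $\bG_a^M$ variety, where $M$ is its dimension.
\end{cor}

In this case the polytope can be written down. A \emph{path} is a sequence of
positions that starts at some $(N,j)$ and then stays in the rows $r<N$, with steps
$(r,i)\to(r-1,i)$ or $(r,i)\to(r+1,i+1)$. We allow paths with no steps. For a path
$\mathbf p$ starting at $(N,j)$ set
\[
h_{\mathbf p}(t)=\la_j-\sum_{(r,i)\in\mathbf p,\ r<N}t_{r,i}.
\]

\begin{prop}\label{paths}
The polytope $Q_\la$ attached to $P_\la$ is given by $t_{r,i}\ge0$ and the
following inequalities:
\begin{itemize}
\item $h_{\mathbf p}(t)\ge\la_{i+1}$, if $\mathbf p$ ends at $(N-1,i)$ and
$i<\lfloor N/2\rfloor$;
\item $h_{\mathbf p}(t)+h_{\mathbf q}(t)\ge0$, if $\mathbf p$ ends at $(2l,l)$ and
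$\mathbf q$ ends at $(2l+1,l)$ or at $(2l-1,l-1)$.
\end{itemize}
\end{prop}

\begin{example}
Let $N=5$ and write $a,b,c,d$ for $t_{4,1},t_{3,1},t_{2,1},t_{4,2}$. Then $Q_\la$
is cut out in the nonnegative orthant by
\begin{gather*}
a\le\la_1-\la_2,\qquad d\le2\la_2,\qquad a+b+d\le\la_1+\la_2,\\
2a+2b+c\le2\la_1,\qquad 2a+2b+d\le2\la_1.
\end{gather*}
It has $5$ lattice points for $\la=(1,0)$ and $10$ for $\la=(1,1)$. These are the
dimensions of the vector and adjoint representations.
\end{example}

\section{Semigroups and monomial bases}\label{semi}
\subsection{Simplices and Frobenius}
For an integer $d\ge1$ let
\[
\Delta_d=\{a\in\bR^n_{\ge0}:\ a_1+\dots+a_{n-1}+a_n/d\le1\}.
\]
This simplex is down-closed, its vertices are $0,e_1,\dots,e_{n-1},de_n$, and its
toric variety is $\bP(1,1,d,\dots,d)$.

\begin{prop}\label{frob}
Let $k$ have characteristic $p$ and let $S\subset S(\Delta_d)$ be a graded
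subsemigroup. Suppose that $0,e_1,\dots,e_n\in S_1$ and that $cd\,e_n\in S_c$ for
some $c>0$. Then $S^a$ has the same properties, with a possibly different $c$.
Both $S$ and $S^a$ are finitely generated.
\end{prop}
\begin{proof}
Since $\Delta_d$ is down-closed, the expansion of $z^a=(1+y)^a$ for
$a\in m\Delta_d$ involves only exponents from $m\Delta_d$. Thus
$S^a\subset S(\Delta_d)$. The elements $1$ and $z_i-1$ of $k[S]_1$ show that
$0,e_1,\dots,e_n\in S^a_1$.

Let $q\ge cd^2$ be a power of $p$. We claim that
\begin{equation}\label{mult}
bq\,e_n\in S_{cq}\quad\text{for } b=0,1,\dots,cd.
\end{equation}
For $b=cd$ this is clear. For $b<cd$ write $bq=\alpha\,cd+\beta$ with
$0\le\beta<cd$. Then $\alpha c\le bq/d\le cq-q/d$. Since $q/d\ge cd>\beta$, the
number $\gamma=cq-\alpha c-\beta$ is positive. Therefore
\[
(cq,bq\,e_n)=\alpha\,(c,cd\,e_n)+\beta\,(1,e_n)+\gamma\,(1,0)\in S,
\]
which proves \eqref{mult}.

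In characteristic $p$ we have
\[
y_n^{cdq}=(z_n-1)^{cdq}=(z_n^q-1)^{cd}.
\]
By \eqref{mult} the right hand side belongs to $k[S]_{cq}$. Hence
$cqd\,e_n\in S^a_{cq}$. Finite generation of both semigroups follows from
Lemma \ref{rays}.
\end{proof}

\subsection{Monotone polytopes}
\begin{proof}[Proof of Theorem \ref{mono}]
We compute $\nu$ one coordinate at a time. Fix $0\le j\le n$ and $t\in\bN^j$.
Expand the elements of $k[P]_m$ in $y_1,\dots,y_j$, with coefficients that are
Laurent polynomials in $z_{j+1},\dots,z_n$. Consider the elements in which no
exponent smaller than $t$ occurs, and let $F_{m,t}$ be the space of their
coefficients of $y^t$.

We prove by induction on $j$ that there is a rational polytope
$P_j\subset\bR^j_{\ge0}\times\bR^{n-j}$, with coordinates $(t,x)$, such that:
\begin{enumerate}
\item[(a)] $F_{m,t}$ is spanned by the monomials $z^x$ with $(t,x)\in mP_j$;
\item[(b)] $P_j$ is defined by $t\ge0$ and finitely many inequalities
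\begin{equation}\label{form}
\ve x_i+c\cdot t\le\ell(x),
\end{equation}
where $\ve\in\{0,1\}$, $c\in\bN^j$, and $\ell$ is a monotone function of
$x=(x_{j+1},\dots,x_n)$.
\end{enumerate}
For $j=0$ take $P_0=P$.

Suppose that $P_j$ is constructed and $j<n$. If $x_i$ occurs on both sides of
\eqref{form}, we subtract it from both sides, which preserves the form of the
inequality. The inequalities then fall into two groups. The first group consists
of upper bounds
\[
x_{j+1}\le b(t,x'),\qquad b=\ell(x')-c\cdot t,\qquad x'=(x_{j+2},\dots,x_n).
\]
It is nonempty because $P_j$ is bounded and nonempty. In the second group
$x_{j+1}$ occurs only on the right or not at all. For $mP_j$ we multiply all
constant terms by $m$.

Fix integer vectors $t$ and $x'$. The integers $x_{j+1}$ with
$(t,x_{j+1},x')\in mP_j$ form an interval. If it has $h$ elements, then the
Laurent polynomials in $z_{j+1}$ supported on it vanish at $z_{j+1}=1$ to exactly
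the orders $0,\dots,h-1$. This holds in every characteristic. By (a), the space
$F_{m,(t,s)}$ is therefore spanned by those $z^{x'}$ for which $h>s$.

The number $\min b$, taken over the first group, is an integer. Hence $h>s$ if and
only if the inequalities of the second group hold at $x_{j+1}=\min b-s$. This is
equivalent to their holding at $x_{j+1}=b-s$ for every $b$. So we define $P_{j+1}$
by $t\ge0$, $t_{j+1}\ge0$ and all substitutions of a function $b-t_{j+1}$ for
$x_{j+1}$ in an inequality of the second group. These inequalities again have the
form \eqref{form}. The set $P_{j+1}$ is nonempty and bounded, because $(t,x')$
ranges over a projection of $P_j$ and $t_{j+1}$ is at most the length of the
fiber. This completes the induction.

The polytope $Q=P_n$ is given by $t\ge0$ and upper bounds on linear forms with
nonnegative coefficients. So it is down-closed, and (a) says that
$S(P)^a=S(Q)$. Lemma \ref{val} gives $k[P]\dg k[Q]$. The linear span of $Q$ is a
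coordinate subspace of dimension $\dim P$, and $mQ$ contains its basis vectors for
large $m$. As in Proposition \ref{crit}, translations in these coordinates make
$\Proj k[Q]$ a $\bG_a^{\dim P}$ variety.
\end{proof}

When the inequalities are triangular, both $Q$ and a basis adapted to $\nu$ are
explicit. Suppose that $P$ is given by
\[
x_i\le u_i(x_1,\dots,x_{i-1})\quad(1\le i\le n),\qquad 0\le\ell(x)\quad(\ell\in\mathcal L),
\]
where each $u_i$ is a minimum of finitely many monotone functions and $\mathcal L$
is a finite set of monotone functions. Put $\tau(x)_i=u_i(x)-x_i$.

\begin{prop}\label{transfer}
We have $Q=\tau(P)$. The polynomials
\[
f_x=z^x\prod_i(z_i-1)^{t_i},\qquad x\in mP\cap\bZ^n,\quad t=m\,\tau(x/m),
\]
form a basis of $k[P]_m$, and $\nu(f_x)=t$.
\end{prop}
\begin{proof}
Replacing $P$ by $mP$, we may take $m=1$. The map $\tau$ is triangular, so it is a
piecewise linear bijection of $\bR^n$ that restricts to a bijection of $\bZ^n$.
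Let $x\in P\cap\bZ^n$ and $t=\tau(x)$, so that $t\ge0$. If $0\le s_i\le t_i$ for all $i$,
then
\[
x_i+s_i\le u_i(x)\le u_i(x+s),\qquad 0\le\ell(x)\le\ell(x+s).
\]
Thus $x+s\in P$, and therefore $f_x\in k[P]_1$. Clearly $\nu(f_x)=t$. These values
are distinct and their number is $\dim k[P]_1$. So the $f_x$ form a basis, and $Q$
and $\tau(P)$ have the same lattice points. Since this holds for all dilations,
$Q=\tau(P)$.
\end{proof}

\section{The degenerate varieties}\label{geom}
\subsection{Proof of Theorem \ref{main}}
Replacing $L$ by a power, we embed $X$ into a projective space. Let $R$ be the
homogeneous coordinate ring and $d$ the degree of $X$. The ring $R$ agrees with
the section ring in large degrees.

By Bertini's theorem there are linear forms $s_1,\dots,s_{n-1}$ such that the
scheme
\[
X_j=X\cap\{s_1=\dots=s_j=0\}
\]
is a variety of dimension $n-j$ for $0\le j\le n-1$. Let $o$ be a smooth point of
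the curve $C=X_{n-1}$. Choose a linear form $s_0$ that does not vanish at $o$, and
a linear form $s_n$ whose restriction to $C$ has a simple zero at $o$. The
functions $s_1/s_0,\dots,s_n/s_0$ generate the maximal ideal of $\cO_{X,o}$, so
they are local coordinates at $o$. For $f\in R_m$ we expand $f/s_0^m$ in these
coordinates. Let $S$ be the resulting semigroup of values of $\nu$. The linear
forms $s_0,\dots,s_n$ show that $0,e_1,\dots,e_n\in S_1$.

\begin{lem}\label{inside}
$S\subset S(\Delta_d)$.
\end{lem}
\begin{proof}
Let $j<n-1$ and let $f$ be a nonzero section of $\cO(m)$ on the normalization
$\widetilde X_j$. The local ring of $X_j$ at the generic point of $X_{j+1}$ is a
discrete valuation ring, since its maximal ideal is principal. Hence the divisor
of $s_{j+1}$ on $\widetilde X_j$ is a single prime divisor $D$, and
$D\to X_{j+1}$ is finite and birational. Let $a$ be the order of $f$ along $D$.
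Then $f/s_{j+1}^a$ is a regular section of $\cO(m-a)$ that does not vanish on $D$.
It induces a nonzero section of $\cO(m-a)$ on $\widetilde X_{j+1}$.

Start with $f\in R_m$, let $\nu(f)=(a_1,\dots,a_n)$, and repeat this step $n-1$
times. We get a nonzero section of $\cO(m-a_1-\dots-a_{n-1})$ on $\widetilde C$
that vanishes to order $a_n$ at $o$. Comparing with the degree, we find
$a_n\le d(m-a_1-\dots-a_{n-1})$.
\end{proof}

\begin{lem}\label{tors}
$cd\,e_n\in S_c$ for some $c>0$.
\end{lem}
\begin{proof}
The line bundle $\cO_C(1)\otimes\cO_C(-d\,o)$ has degree zero, so it is a point of
the generalized Jacobian of $C$. This is an algebraic group over $\Fp$, and hence
all its points have finite order. So for some $c>0$ the bundle $\cO_C(c)$ has a
section with divisor $cd\,o$. By Serre vanishing a power of this section lifts to
$R$. After replacing $c$ by the corresponding multiple, the lift is an element of
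$R_c$ with value $cd\,e_n$.
\end{proof}

Thus $S$ satisfies the hypotheses of Proposition \ref{frob}. Lemma \ref{val} and
Proposition \ref{crit} give
\[
R\dg k[S]\dg k[S^a],
\]
and $X^a=\Proj k[S^a]$ is a $\bG_a^n$ variety. The semigroup $S^a$ generates the
group $\bZ^{n+1}$ and spans the cone over $\Delta_d$. So the normalization of
$k[S^a]$ is $k[\Delta_d]$. This proves Theorem \ref{main}. \qed

\subsection{Flag varieties}
\begin{proof}[Proof of Corollary \ref{flag}]
Apply the construction above to $\Fl_\la$ over $\Fp$ and extend scalars. Choose a
sufficiently divisible $m$. Then $\bigoplus_jk[S^a]_{jm}$ is generated in degree
one, and $R_{jm}=V_{j\mu}^*$ for a multiple $\mu$ of $\la$. Let $V^a_{j\mu}$ be the
dual of $k[S^a]_{jm}$ and let $v_j$ be evaluation at $y=0$.

The translates of $v_j$ are the evaluations at all points of $k^M$, so they span
$V^a_{j\mu}$. The embeddings are dual to the surjective multiplication maps. The
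orbit of $[v_1]$ is the open orbit of $\Proj k[S^a]$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orth} and Proposition \ref{paths}]
The corollary follows from Lemma \ref{gtdeg} and Theorem \ref{mono}.

Order the variables $x_{r,i}$, $r<N$, by increasing $i$, and for equal $i$ by
decreasing $r$. The upper bounds for $x_{r,i}$ in \eqref{gt1} are $x_{r+1,i}$ and,
for $i>1$, $x_{r-1,i-1}$. Each of them is a constant or an earlier variable. The
remaining inequalities are $x_{N-1,i}\ge\la_{i+1}$ and \eqref{gt2}, and they have
the form $0\le\ell(x)$. So Proposition \ref{transfer} applies. The inverse of $\tau$
is given by the recursion
\[
x_{r,i}=\min(x_{r+1,i},\,x_{r-1,i-1})-t_{r,i},
\]
where the second argument is omitted for $i=1$. Hence $x_{r,i}$ is the minimum of
$h_{\mathbf p}(t)$ over the paths $\mathbf p$ ending at $(r,i)$. Substituting this
into the remaining inequalities, we obtain Proposition \ref{paths}.
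\end{proof}

\subsection{Proof of Theorem \ref{obs}}
We use the following standard facts, see \cite{L}. The dualizing sheaf $\om_Y$ of
an $n$-dimensional projective variety $Y$ is canonically a subsheaf of the sheaf
of rational $n$-forms, and it coincides with $\Omega^n$ on the smooth locus. The
space $H^0(Y,\om_Y)$ is dual to $H^n(Y,\cO_Y)$. For a finite separable map
$\pi:Y\to\bP^n$, the trace of rational forms sends $\pi_*\om_Y$ to $\om_{\bP^n}$.

By semicontinuity $H^n(Y,\cO_Y)\ne0$. Identify the open orbit with $k^n$, with
coordinates $y$. Then $H^0(Y,\om_Y)$ is a nonzero finite-dimensional space of
polynomial $n$-forms, stable under translations. A unipotent group has a nonzero
fixed vector in every nonzero module. Therefore
\begin{equation}\label{dy}
dy=dy_1\wedge\dots\wedge dy_n\in H^0(Y,\om_Y).
\end{equation}

Let $v\in W$ represent the point $y=0$. A linear form $f$ on $W$ gives a polynomial
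$f(y\cdot v)$. The space of these polynomials is stable under translations, and
hence under the derivatives $\partial/\partial y_j$. Let $D=\deg Y$. By Bertini's
theorem we can choose linear forms $f_1,\dots,f_n$ that cut out $D$ reduced points
of $Y$, all in the open orbit. Choose $f_0$ that vanishes at none of them. The map
$\pi=(f_0:\dots:f_n)$ is finite, and it is \'etale over $u_0=(1:0:\dots:0)$.

The entries of the matrix $(\partial f_i/\partial y_j)_{1\le i,j\le n}$ come from
linear forms. So its determinant $J$ is a global section of $\cO_Y(n)$. By
\eqref{dy}, the form $J\,dy$ is a global section of $\om_Y(n)$. Its trace is a
global section of $\om_{\bP^n}(n)=\cO(-1)$, and hence is zero.

Now compute this trace in the coordinates $u_i=f_i/f_0$. At each of the $D$ points
over $u_0$ the forms $Jf_0^{-n}dy$ and $du_1\wedge\dots\wedge du_n$ take the same
value, because $f_1,\dots,f_n$ vanish there. So the value of the trace at $u_0$ is
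$D\,du_1\wedge\dots\wedge du_n$. Thus $D=0$ in $k$, which proves the first two
claims.

Finally, suppose that $Y$ is normal. The open orbit is affine, so its complement
contains a prime divisor $E$. The vector fields $\partial/\partial y_j$ extend to
$Y$, and they are tangent to $E$ because the connected group $\bG_a^n$ preserves
$E$. At a general point of $E$ both $Y$ and $E$ are smooth, so the exterior product
of these $n$ fields vanishes along $E$. The dual form $dy$ then has a pole along
$E$, contradicting \eqref{dy}. \qed

\end{document}
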